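\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[left=2.6cm,right=2.6cm,top=2.2cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[$Q$-curvature uniformization in dimension three]
{Rupture solutions with fractal singular sets and $Q$-curvature
uniformization in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conformally invariant equation $\Delta^2u=u^{-7}$ outside a
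nonempty closed set $K\subset\RR^3$. If $K$ has Assouad dimension less than
$1/2$, we prove that $\RR^3\setminus K$ carries, up to scaling, exactly one
complete conformal metric with constant $Q$-curvature and scalar curvature
bounded below. The method also yields a uniformization theorem: every complete
locally conformally flat three-manifold with uniformly positive scalar
curvature and bounded $Q$-curvature is conformal to a complete manifold of
constant $Q$-curvature. Finally, we solve the constant $Q$-curvature problem on
all closed locally conformally flat three-manifolds with nonnegative Yamabe
invariant. Apart from the spherical and flat space forms, the constant is
negative, the metric is unique up to scaling, and the Paneitz operator is
nonnegative; it is positive when the Yamabe invariant is positive. Examples
show that this last statement is sharp and that Hausdorff dimension cannot
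replace Assouad dimension.
\end{abstract}

\maketitle

\section{Introduction}

Every domain of $\Sph^2$ that omits at least three points has a canonical
complete conformal metric, the Poincar\'e metric. This paper develops a
three-dimensional counterpart in which Gauss curvature is replaced by
$Q$-curvature \cite{Branson}. On a three-manifold, with $J=R_g/4$,
\[
Q_g=-\Delta J-2|\Ric-Jg|^2+\tfrac32J^2 .
\]
The Paneitz operator $P_g$ \cite{Paneitz} is self-adjoint, has principal part
$\Delta_g^2$, equals $\Delta^2$ for the Euclidean metric, and satisfies
\begin{equation}\label{eq:cov}
P_g1=-\tfrac12Q_g,\qquad P_{u^{-4}g}\varphi=u^7P_g(u\varphi).
\end{equation}
For $g=u^{-4}|dx|^2$ and $\phi=1/u$ we therefore have
\begin{equation}\label{eq:curv}
Q_g=-2u^7\Delta^2u,\qquad
R_g=8u^2\bigl(u\Delta u-2|\nabla u|^2\bigr)=-8\phi^{-5}\Delta\phi .
\end{equation}

After a M\"obius transformation, a domain of $\Sph^3$ that omits at least two
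points has the form $\Omega=\RR^3\setminus K$, where $K$ is closed and
nonempty. We write $d=\operatorname{dist}(\cdot,K)$. Conformal metrics with
$Q_g=-2$ correspond to solutions of
\begin{equation}\label{eq:main}
\Delta^2u=u^{-7},\qquad u>0\qquad\text{in }\Omega ,
\end{equation}
and we call $u$ a \emph{rupture solution} if it tends to zero at $K$. For
$K=\{0\}$ the cylinder $\RR\times\Sph^2$ provides the solution
\[
u_*(x)=c_*|x|^{1/2},\qquad c_*=(4/3)^{1/4}.
\]

\medskip

McKenna and Reichel \cite{MR} asked in which class $u_*$ is unique. Huang,
Jiang and Zhou \cite{HJZ} recently proved that it is the only rupture solution
for $K=\{0\}$ with $u=o(|x|)$ at infinity. They also showed that a rupture
solution with $R_g\ge0$ is radial and asymptotic to $u_*$ at the origin. Thus
the twice-punctured sphere has a canonical metric of constant $Q$-curvature.
Their argument uses a weight adapted to the two ends of the cylinder. The
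question behind it is which other domains, and which other three-manifolds,
have such a metric.

\medskip

For scalar curvature, the corresponding theory begins with Loewner and
Nirenberg \cite{LN} and Schoen and Yau \cite{SY}; see \cite{LZ} for a recent
existence theorem with general singular sets. For $Q$-curvature in dimensions
$n\ge5$, singular sets were estimated in \cite{CHY}, singular metrics were
constructed by gluing in \cite{AWY,HS}, and closed conformally flat manifolds
with small Poincar\'e exponent were treated in \cite{QR}.

Much less is known in dimension three; see the survey \cite{HYlect}. Xu and
Yang \cite{XY} solved the constant $Q$-curvature problem on closed manifolds
with positive Paneitz operator, and showed that this positivity passes to
suitably constructed connected sums. Hang and Yang \cite{HY} solved it for
metrics with positive scalar and $Q$-curvature. Among conformally flat
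manifolds, the latter hypothesis covers only the spherical space forms, as
Theorem~\ref{thm3} shows. Apart from explicit models and lifts of compact
examples, we know of no earlier existence or uniqueness theorem for
\eqref{eq:main} with a rupture set of more than one point.

\medskip

There are three obstacles. No comparison principle is available, so barriers
cannot be used. A general set $K$ has no symmetry and no local model around
which to linearize. Moreover, the difference of two solutions satisfies
$\Delta^2Z+aZ=0$ with a potential $a\ge0$ of unknown size. We deal with all
three by one estimate: the Dirichlet Green function of $\Delta^2+a$ in any
bounded open set $D\Subset\Omega$ satisfies
\begin{equation}\label{eq:introG}
|G(x,y)|\le C\,\frac{d(x)d(y)}{|x-y|+d(x)+d(y)},
\end{equation}
where $C$ is independent of $K$, $D$ and $a\ge0$. For $a=0$, estimates of this
type and the weighted identity behind them are due to Mayboroda and Maz'ya
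\cite{MM}. That a weighted identity of this kind can ignore a nonnegative
potential is the observation used in \cite{HJZ}. Our main point is that
\eqref{eq:introG} controls the nonlinear problem as soon as $d^{-1/2}$ is a
supersolution of the integral form of the Yamabe equation, and that positive
scalar curvature supplies exactly this property.

\medskip

Call a smooth metric \emph{admissible} if it is complete and its scalar
curvature is bounded below. Recall that $K$ has Assouad dimension
$\dim_AK<1/2$ if there are $s<1/2$ and $N$ such that, whenever $0<\rho\le r$,
each set $K\cap B_r(x)$ can be covered by $N(r/\rho)^s$ balls of radius
$\rho$. This holds for finite sets and for Ahlfors regular sets of dimension
less than $1/2$. Our first theorem constructs the canonical metric.

\begin{thm}\label{thm1}
Let $K\subset\RR^3$ be closed and nonempty with $\dim_AK<1/2$, and let
$\Omega=\RR^3\setminus K$.
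\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has exactly one solution $u_K$ for which
$g_K=u_K^{-4}|dx|^2$ is admissible. It satisfies
\[
C^{-1}d^{1/2}\le u_K\le Cd^{1/2}\qquad\text{in }\Omega,
\]
and it is the only solution of \eqref{eq:main} that is $O(d^{1/2})$.
\item[(ii)] Every admissible conformal metric on $\Omega$ with constant
$Q$-curvature, of any sign, is a constant multiple of $g_K$.
\item[(iii)] Every smooth function on $\Omega$ that lies between two negative
constants is the $Q$-curvature of exactly one admissible conformal metric.
\end{enumerate}
\end{thm}

No boundary behavior is prescribed here; the rupture rate is a consequence of
admissibility. By uniqueness, $g_K$ is invariant under every M\"obius
transformation preserving $\Omega$. This leads to an intrinsic statement. All
manifolds are assumed connected and without boundary.

\begin{thm}\label{thm2}
Let $(M,g)$ be a complete locally conformally flat three-manifold with
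$\inf R_g>0$ and bounded $Q$-curvature. Then $g$ is conformal to an admissible
metric of constant $Q$-curvature. Unless $g$ is conformal to a complete metric
of constant sectional curvature $1$ or $0$, the constant is negative and the
metric is unique up to scaling.
\end{thm}

On closed manifolds we can include the borderline case of zero scalar
curvature, and we can determine the sign of the Paneitz operator. Let $Y(g)$
denote the Yamabe invariant of the conformal class $[g]$.

\begin{thm}\label{thm3}
Let $(M,g)$ be a closed locally conformally flat three-manifold with
$Y(g)\ge0$. Then $[g]$ contains a metric of constant $Q$-curvature. If $[g]$
contains no metric of constant sectional curvature $1$ or $0$, then:
\begin{enumerate}
\item[(i)] $P_g\ge0$, and $P_g>0$ if $Y(g)>0$;
\item[(ii)] every smooth negative function is the $Q$-curvature of exactly one
metric in $[g]$, and no metric in $[g]$ has $Q\ge0$.
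\end{enumerate}
\end{thm}

The trichotomy is the same as for surfaces: the constant is positive on
spherical space forms, zero on flat manifolds, and negative otherwise. In
particular, $P_g>0$ for \emph{every} conformally flat structure of positive
scalar curvature on a closed three-manifold with infinite fundamental group.

\medskip

For finitely many ruptures no curvature hypothesis is needed.

\begin{cor}\label{cor4}
{\rm(i)} If $K$ is finite and nonempty, then $u_K$ is the only rupture solution
of \eqref{eq:main} with $u(x)=o(|x|)$ at infinity.

{\rm(ii)} If $u\in C^4(B_1\setminus\{0\})$ is positive, $\Delta^2u=u^{-7}$, and
$u(x)\to0$ as $x\to0$, then $u(x)=c_*|x|^{1/2}+O(|x|)$.
\end{cor}

For $K=\{0\}$, part (i) is \cite[Theorem~1.2]{HJZ}. Part (ii) is a local form
of the asymptotic formula in \cite[Theorem~1.1]{HJZ}, without the assumption
$R_g\ge0$.

\begin{remark}
The exponent $1/2$ is sharp for the linear Liouville theorem on which the
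proofs rest, and $P_g$ can have a kernel when $Y(g)=0$
(Lemma~\ref{lem:sharp}). Theorem~\ref{thm1} fails for a countable set of
Assouad dimension two (Lemma~\ref{lem:lattice}). We do not determine the
optimal dimension for the nonlinear problem: if $K$ is a line, $c_*d^{1/2}$
still solves \eqref{eq:main}. Nor do we know whether the lower bound on scalar
curvature can be dropped from the uniqueness statements.
\end{remark}

Section~2 contains the a priori estimates. In Section~3 we prove
\eqref{eq:introG} and the Liouville theorem. Section~4 constructs the metrics
and proves the results above, and Section~5 gives the examples.

\section{A priori estimates for complete metrics}

We first show that completeness forces the rupture rate $u=O(d^{1/2})$. We then
isolate the property of $K$ that the existence proof needs, and convert upper
bounds for solutions into lower bounds. Throughout, we translate so that
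$0\in K$; thus $d(y)\le|y|$. We write $X\approx X'$ if the ratio lies between
two positive constants.

We use two facts from potential theory \cite[Chapters~4 and~5]{AG}.
\begin{enumerate}
\item[(P1)] Let $\phi>0$ be smooth and superharmonic in a domain
$D\subset\RR^3$, with $\phi\to+\infty$ at each point of $\partial D$. Extended
by $+\infty$, it is superharmonic in $\RR^3$. Hence $\RR^3\setminus D$ is
polar, and in particular Lebesgue null. The Riesz decomposition gives
\[
\int_D\frac{-\Delta\phi(y)}{4\pi|x-y|}\,dy\le\phi(x)\qquad(x\in D).
\]
\item[(P2)] A nonnegative harmonic function on the complement of a closed polar
set extends to a nonnegative superharmonic function on $\RR^3$.
\end{enumerate}

The next lemma holds on every domain. Related lower bounds for complete
conformal metrics, under other curvature assumptions, appear in \cite{CHY}.

\begin{lem}\label{lem:grad}
There is an absolute constant $C_0$ with the following property. Let
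$g=u^{-4}|dx|^2$ be complete on a domain $\Omega\subset\RR^3$, with
$R_g\ge-\Lambda^2$ and $|Q_g|\le\Lambda^4$ for some $\Lambda>0$. Then
$|\nabla(u^2)|\le C_0\Lambda$. If $\Omega=\RR^3\setminus K$ with
$K\neq\emptyset$, then also $u^2\le C_0\Lambda d$.
\end{lem}

\begin{proof}
Replacing $g$ by $\Lambda^2g$, we may assume $\Lambda=1$. Put $\sigma=u^2$, so
that $g=\sigma^{-2}|dx|^2$. The second assertion follows from the first.
Indeed, if $\sigma(x)>C_0d(x)$, then $\sigma$ stays away from zero on the
segment from $x$ to a nearest point of $K$. That segment has finite length,
contrary to completeness.

\medskip
\emph{Step 1: rescaling.} Suppose that no constant $C_0$ works. For each
$j\ge1$ choose a metric as in the statement and a point where
$m:=|\nabla\sigma|\ge j$. We apply the doubling argument of \cite{PQS} in the
metric $g$. If some point within distance $j/m(x)$ of the current point $x$ has
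$m>2m(x)$, move to it. This process stops, since otherwise it would produce a
Cauchy sequence along which $m\to\infty$. We obtain $x_j$ such that
$m_j:=m(x_j)\ge j$ and $m\le2m_j$ on the $g$-ball of radius $j/m_j$ about
$x_j$. Set
\[
\sigma_j(z)=\frac{\sigma\bigl(x_j+\sigma(x_j)z/m_j\bigr)}{\sigma(x_j)},
\qquad g_j=\sigma_j^{-2}|dz|^2 .
\]
The metric $g_j$ is isometric to $m_j^2g$. If $\rho_j$ denotes $g_j$-distance
from the origin, then
\[
\sigma_j(0)=|\nabla\sigma_j(0)|=1,\qquad
|\nabla\sigma_j|\le2\ \text{ on }\{\rho_j\le j\},\qquad
R_{g_j}\ge-j^{-2},\qquad|Q_{g_j}|\le j^{-4}.
\]

\medskip
\emph{Step 2: the limit.} Define
$\tau_j=\sigma_j\min\{1,(2-2\rho_j/j)_+\}$. By the Hopf--Rinow theorem,
$\tau_j$ has compact support in the domain of $g_j$. Since
$|\nabla\rho_j|\le1/\sigma_j$, its extension by zero is $4$-Lipschitz on
$\RR^3$. Along a subsequence, $\tau_j\to\tau$ locally uniformly, with
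$\tau(0)=1$.

Let $D$ be the component of $\{\tau>0\}$ containing $0$. On a connected finite
union of closed balls in $D$ that contains $0$, we have
$\sigma_j\ge\tau_j\ge c>0$ for large $j$. Hence $\rho_j$ is bounded there, and
$\tau_j=\sigma_j$ for large $j$. Thus $v_j=\sigma_j^{1/2}$ converges to
$v=\tau^{1/2}$ locally uniformly in $D$. Since
$\Delta^2v_j=-\frac12Q_{g_j}v_j^{-7}\to0$, interior $W^{4,p}$ estimates give
convergence in $C^3_{\rm loc}(D)$. By \eqref{eq:curv},
\[
\Delta^2v=0,\qquad v\Delta v\ge2|\nabla v|^2\quad\text{in }D,\qquad
|\nabla v(0)|=\tfrac12 .
\]
Extend $v$ by zero outside $D$. Then $v$ is continuous and
$v(z)\le(1+4|z|)^{1/2}$.

\medskip
\emph{Step 3: the contradiction.} The function $1/v$ satisfies the hypotheses
of (P1), so $\RR^3\setminus D$ is polar. The function $H=\Delta v$ is harmonic
and nonnegative in $D$, and $H(0)>0$. By (P2) and the minimum principle,
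$H(z)\ge c/|z|$ for $z\in D$ with $|z|\ge1$.

The nonnegative function $v$ is subharmonic in $D$ and vanishes elsewhere, so
it is subharmonic in $\RR^3$. The measure $\Delta v$ therefore satisfies
$(\Delta v)(B_r)\ge\int_{B_r\cap D}H\ge cr^2$ for $r\ge2$. Testing against a
cutoff function gives instead
\[
(\Delta v)(B_r)\le Cr^{-2}\int_{B_{2r}}v\le Cr^{3/2}.
\]
These bounds are incompatible for large $r$.
\end{proof}

The property of $K$ that we need is the following: for some constant $A$,
\begin{equation}\label{eq:A}
\int_\Omega\frac{d(y)^{-5/2}}{|x-y|}\,dy\le A\,d(x)^{-1/2}
\qquad\text{for all }x\in\Omega .
\end{equation}
Part (b) below is a scale-invariant version of the integrability argument of
Schoen and Yau \cite{SY}.

\begin{lem}\label{lem:A}
Condition \eqref{eq:A} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\dim_AK<1/2$.
\item[(b)] $\Omega$ is connected and carries a complete conformal metric with
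$\inf R_g>0$ and bounded $Q$-curvature.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B_x$ be the closed ball of radius $d(x)/2$ about $x$. Its contribution to
the integral in \eqref{eq:A} is always at most $Cd(x)^{-1/2}$.

(a) For $\rho\le r$, the set $\{y\in B_r(x):d(y)<\rho\}$ has volume at most
$C(r/\rho)^s\rho^3$. Summing over $\rho=2^{-i}r$ and using $s<1/2$, we get
$\int_{B_r(x)}d^{-5/2}\le Cr^{1/2}$. The annulus $r/2\le|x-y|<r$ thus
contributes at most $Cr^{-1/2}$. Now sum over $r=2^id(x)$, $i\ge0$.

(b) Write $g=\phi^4|dx|^2$. Lemma~\ref{lem:grad} gives $\phi\ge cd^{-1/2}$, and
\eqref{eq:curv} gives $-\Delta\phi\ge c\phi^5$. By (P1),
\begin{equation}\label{eq:riesz}
\int_\Omega\frac{\phi(y)^5}{|x'-y|}\,dy\le C\phi(x')\qquad(x'\in\Omega).
\end{equation}
Let $x'$ minimize $\phi$ on $B_x$. Restricting the integral to $B_x$ gives
$\phi(x')^5d(x)^2\le C\phi(x')$, so $\phi(x')\le Cd(x)^{-1/2}$. For
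$y\notin B_x$ we have $|x'-y|\le2|x-y|$. Since $d^{-5/2}\le C\phi^5$,
\eqref{eq:A} follows from \eqref{eq:riesz}.
\end{proof}

We record a Caccioppoli inequality. Let $V\in H^2(B_{2r})$, and let
$\eta\in C_c^\infty(B_{2r})$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_r$, and
$|\nabla^k\eta|\le Cr^{-k}$ for $k=1,2$. Then
\begin{equation}\label{eq:cacc}
\int\eta^4|\Delta V|^2+r^{-2}\int\eta^2|\nabla V|^2
\le8\int\Delta V\,\Delta(\eta^4V)+Cr^{-4}\int_{B_{2r}}V^2 .
\end{equation}
To see this, denote the two terms on the left by $X_1,X_2$, and put
$I=\int\Delta V\Delta(\eta^4V)$ and $X_0=r^{-4}\int_{B_{2r}}V^2$. Expanding $I$
gives $X_1\le2I+C(X_2+X_0)$. One integration by parts gives
$X_2\le\varepsilon X_1+C_\varepsilon X_0$. Together these imply
\eqref{eq:cacc}.

\begin{lem}\label{lem:lower}
Let $u\in C^4(B_4)$ satisfy $0<u\le N$ and $\Delta^2u=\kappa u^{-7}$, where
$\kappa\ge\kappa_0>0$. Then $u(0)\ge c\kappa_0N^{-7}$, with $c$ absolute.
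\end{lem}

\begin{proof}
Testing the equation against a cutoff function gives
$\int_{B_3}\kappa u^{-7}\le CN$, and hence $\int_{B_3}u\Delta^2u\le CN^2$. By
\eqref{eq:cacc} with $r=3/2$ and interior estimates for $\Delta$, we have
$\|u\|_{H^2(B_1)}\le CN$. Thus $[u]_{C^{1/2}(B_1)}\le CN$. With $m=u(0)$, it
follows that $u\le2m$ on a ball of radius $c(m/N)^2$. Therefore
$CN\ge c\kappa_0m^{-7}(m/N)^6$, which is the claim.
\end{proof}

\section{Green function estimates and linear rigidity}

We prove \eqref{eq:introG} by placing two points of $K\cup\{\infty\}$ at the
ends of the cylinder $\cC=\RR\times\Sph^2$. The two points are chosen anew for
each pair $x,y$. The Paneitz operator of $\cC$ is
\[
P_\cC=\partial_t^4+\bigl(2\Delta_{\Sph^2}-\tfrac52\bigr)\partial_t^2
+\bigl(\Delta_{\Sph^2}+\tfrac34\bigr)^2 .
\]
Let $\mathcal E(W,W')=\int_\cC W'P_\cC W$, extended by continuity to compactly
supported $H^2$ functions. For distinct $p,q\in\RR^3$ set
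\[
e^{t(x)}=\frac{|x-p|}{|x-q|},\qquad s(x)=\frac{|x-p|\,|x-q|}{|p-q|},
\]
and for $q=\infty$ set $e^{t(x)}=s(x)=|x-p|$. Then
$(\Sph^3\setminus\{p,q\},s^{-2}|dx|^2)$ is isometric to $\cC$, with axial
coordinate $t$. By \eqref{eq:cov}, if $w=s^{1/2}W$ and $w'=s^{1/2}W'$ are
compactly supported in $\RR^3\setminus\{p,q\}$, then
\begin{equation}\label{eq:transfer}
\int_{\RR^3}(\Delta w\Delta w'+aww')\,dx
=\mathcal E(W,W')+\int_\cC s^4a\,WW' .
\end{equation}
In particular, $\mathcal E$ is coercive on $H^2_0(D)$ for each open
$D\Subset\cC$. Point evaluations are continuous on $H^2$ in dimension three.
So for bounded $b\ge0$ there is a symmetric Green function
$G_\cC(\cdot,z')\in H_0^2(D)$, defined by
\[
\mathcal E\bigl(G_\cC(\cdot,z'),W\bigr)+\int b\,G_\cC(\cdot,z')W=W(z')
\qquad\text{for all }W\in H_0^2(D).
\]

\begin{lem}\label{lem:cyl}
Let $D\Subset\cC$ be open and $0\le b\in L^\infty(D)$. For $z=(t,\theta)$ and
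$z'=(t',\theta')$ in $D$,
\begin{equation}\label{eq:cyl}
|G_\cC(z,z')|\le Ce^{\beta(t-t')},
\end{equation}
where $\beta=1/2$ and $C$ is absolute. If $b\ge\alpha>0$, then \eqref{eq:cyl}
also holds with some $\beta\in(1/2,1)$, where now $\beta$ and $C$ depend only
on $\alpha$.
\end{lem}

\begin{proof}
\emph{Step 1: a weighted identity.} This is a form of the identity used in
\cite{MM}. On spherical harmonics with $-\Delta_{\Sph^2}=\lambda$, the operator
$e^{-t/2}P_\cC e^{t/2}$ acts as
\[
\partial_t^4+2\partial_t^3-(2\lambda+1)\partial_t^2-(2\lambda+2)\partial_t
+\lambda(\lambda-2).
\]
Since $\lambda\in\{0,2,6,\dots\}$, we have $\lambda(\lambda-2)\ge0$. Write
$W=e^{t/2}Z$ and expand $Z=\sum_k Z_k(t)Y_k(\theta)$ in orthonormal spherical
harmonics with eigenvalues $\lambda_k$. For smooth $h=h(t)$, integration by
parts gives
\begin{equation}\label{eq:weighted}
\mathcal E(W,he^{-t}W)
=\sum_k\int_\RR\bigl(h(Z_k'')^2+E_k(Z_k')^2+F_kZ_k^2\bigr)\,dt,
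\end{equation}
where
\begin{align*}
E_k&=(2\lambda_k+1)h+3h'-2h'',\\
F_k&=\lambda_k(\lambda_k-2)h+(\lambda_k+1)h'
-(\lambda_k+\tfrac12)h''-h'''+\tfrac12h''''.
\end{align*}
By density, \eqref{eq:weighted} holds for $W\in H_0^2(D)$. From now on
$W=G_\cC(\cdot,z')$, so that
\begin{equation}\label{eq:tested}
\mathcal E(W,he^{-t}W)+\int_\cC bhZ^2=h(t')e^{-t'/2}Z(z').
\end{equation}
We shall also use the embedding $H^2\subset L^\infty$ on a slab. Uniformly in
$\tau\in\RR$, it gives
\begin{equation}\label{eq:slab}
\sup_\theta Z(\tau,\theta)^2\le C\sum_k\int_{\tau-1}^{\tau+1}
\bigl((Z_k'')^2+(1+\lambda_k)(Z_k')^2+(1+\lambda_k)^2Z_k^2\bigr)\,dt .
\end{equation}

\medskip
\emph{Step 2: the case $b\ge0$.} Take $h=2+\tanh(\varepsilon_0(t-\tau))$, where
the absolute constant $\varepsilon_0>0$ is so small that
$|h''|,|h'''|,|h''''|\le h'/4$. Then $1\le h\le3$ and, on all of $\RR$,
\[
E_k\ge2\lambda_k+1,\qquad
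F_k\ge\lambda_k(\lambda_k-2)+\bigl(\tfrac34\lambda_k+\tfrac12\bigr)h'>0 .
\]
For $|t-\tau|\le1$ this gives $F_k\ge c(1+\lambda_k)^2$. We discard the term
containing $b$ in \eqref{eq:tested} and apply \eqref{eq:weighted} and
\eqref{eq:slab}. The result is
$\sup_\theta Z(\tau,\theta)^2\le Ce^{-t'/2}|Z(z')|$. Since $\tau$ is arbitrary,
$\sup|Z|\le Ce^{-t'/2}$. This is \eqref{eq:cyl} with $\beta=1/2$.

\medskip
\emph{Step 3: the case $b\ge\alpha>0$.} Take $h=e^{-2\varepsilon t}$ with
$0<\varepsilon<1/2$. Then
\[
E_k/h=2\lambda_k+1+O(\varepsilon),\qquad
F_k/h+\alpha=\lambda_k(\lambda_k-2)+\alpha+O\bigl(\varepsilon(1+\lambda_k)\bigr).
\]
For $\varepsilon$ small in terms of $\alpha$, these are at least
$c(1+\lambda_k)$ and $c(1+\lambda_k)^2$ respectively. Hence
$\sup(hZ^2)\le Ch(t')e^{-t'/2}|Z(z')|$, and so
$\sup(h^{1/2}|Z|)\le Ch(t')^{1/2}e^{-t'/2}$. This is \eqref{eq:cyl} with
$\beta=1/2+\varepsilon$.
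\end{proof}

We return to $\Omega=\RR^3\setminus K$, where $K$ is any nonempty closed set,
and put
\[
k_\beta(x,y)=\frac{\bigl(d(x)d(y)\bigr)^{1/2+\beta}}
{\bigl(|x-y|+d(x)+d(y)\bigr)^{2\beta}} .
\]

\begin{lem}\label{lem:green}
Let $D\Subset\Omega$ be open and bounded, and let $0\le a\in L^\infty(D)$. The
Green function of $\Delta^2+a$ in $H_0^2(D)$ satisfies $|G|\le Ck_{1/2}$, with
$C$ absolute. If $a\ge\alpha d^{-4}$ with $\alpha>0$, then $|G|\le Ck_\beta$,
where $\beta\in(1/2,1)$ and $C$ depend only on $\alpha$.
\end{lem}

\begin{proof}
Let $p\in K$ and $q\in K\cup\{\infty\}$ be distinct. The triangle inequality
gives $s\ge d/2$, so $a\ge\alpha d^{-4}$ implies $s^4a\ge\alpha/16$. By
\eqref{eq:transfer}, $G(x,y)=(s(x)s(y))^{1/2}G_\cC(x,y)$ with $b=s^4a$.
Lemma~\ref{lem:cyl} yields
\begin{equation}\label{eq:twopoint}
|G(x,y)|\le C\bigl(s(x)s(y)\bigr)^{1/2}e^{\beta(t(x)-t(y))}.
\end{equation}
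By symmetry we may assume $d(x)\le d(y)$. Let $p$ be a point of $K$ nearest
to $x$.

If $|x-y|\ge2(d(x)+d(y))$, let $q$ be a point of $K$ nearest to $y$. Then
$|p-q|$, $|x-q|$ and $|y-p|$ all lie between $\frac12|x-y|$ and
$\frac32|x-y|$. Thus $s(x)\approx d(x)$, $s(y)\approx d(y)$, and
$e^{t(x)-t(y)}\approx d(x)d(y)/|x-y|^2$.

Otherwise take $q=\infty$. Then $s(x)=d(x)$ and
$d(y)\le s(y)=|y-p|\le5d(y)$. Thus $e^{t(x)-t(y)}\approx d(x)/d(y)$, while
$|x-y|+d(x)+d(y)\approx d(y)$.

In both cases the right-hand side of \eqref{eq:twopoint} is comparable to
$k_\beta(x,y)$.
\end{proof}

Fix a Whitney family $\cW$ of balls $B=B_{r_B}(y_B)$, with $r_B=d(y_B)/8$, that
cover $\Omega$ and whose dilates $4B$ have bounded overlap. Fix also a
regularized distance $\tilde d\in C^\infty(\Omega)$, with $\tilde d\approx d$
and $|\nabla^k\tilde d|\le C_kd^{1-k}$; see \cite[Chapter~VI]{Stein}.

\begin{lem}\label{lem:cutoff}
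Let $U\subset\Omega$ be open, and let $a\ge0$ be continuous on $U$. Suppose
that $Z\in C^4(U)$ solves $\Delta^2Z+aZ=0$. Let $\chi\in C_c^\infty(U)$ satisfy
$\chi(x)=1$ and $d|\nabla\chi|+d^2|\Delta\chi|\le N$. Let $\cW_\chi$ consist of
the balls in $\cW$ that meet $\supp\nabla\chi$, and assume that
$\overline{2B}\subset U\setminus\{x\}$ for each of them. Then
\begin{equation}\label{eq:cutoff}
|Z(x)|\le CN\sum_{B\in\cW_\chi}r_B^{-1}k_\beta(x,y_B)\sup_{2B}|Z|,
\end{equation}
with $\beta$ and $C$ as in either case of Lemma~\ref{lem:green}.
\end{lem}

\begin{proof}
Choose a bounded open set $D\Subset U$ containing $\supp\chi$ and these finitely
many balls $\overline{2B}$. Put $\psi=G(\cdot,x)$. Test the equation for $\psi$
against $\chi Z$, test the equation for $Z$ against $\chi\psi$, and subtract.
The terms containing $a$ cancel, and we obtain
\[
Z(x)=\int\Delta\psi\,(2\nabla\chi\cdot\nabla Z+Z\Delta\chi)
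-\int\Delta Z\,(2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi).
\]
For $B\in\cW_\chi$, both $V=\psi$ and $V=Z$ solve the homogeneous equation in
$2B$. Hence $\int\Delta V\Delta(\eta^4V)=-\int a\eta^4V^2\le0$, and
\eqref{eq:cacc} gives
\[
r_B^2\|\Delta V\|_{L^2(B)}+r_B\|\nabla V\|_{L^2(B)}
\le Cr_B^{3/2}\sup_{2B}|V| .
\]
So $B$ contributes at most $CNr_B^{-1}\sup_{2B}|\psi|\sup_{2B}|Z|$. Finally,
$\sup_{2B}|\psi|\le Ck_\beta(x,y_B)$ by Lemma~\ref{lem:green}.
\end{proof}

We can now prove the Liouville theorem. For $\varepsilon\ge0$ set
\[
S_\varepsilon=\sum_{B\in\cW}\frac{r_B^{1/2+\varepsilon}}{1+|y_B|}
\approx\int_\Omega\frac{d(y)^{-5/2+\varepsilon}}{1+|y|}\,dy .
\]
Condition \eqref{eq:A} implies $S_0<\infty$.

\begin{lem}\label{lem:liouville}
Let $a\ge0$ be continuous on $\Omega$. Suppose that $Z\in C^4(\Omega)$
satisfies $\Delta^2Z+aZ=0$ and $|Z|\le Cd^{1/2}$. Then $Z\equiv0$ in each of
the following cases.
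\begin{enumerate}
\item[(a)] $S_0<\infty$.
\item[(b)] $a\ge\alpha d^{-4}$ for some $\alpha>0$, and $S_\varepsilon<\infty$
for all $\varepsilon\in(0,1/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$
on $[2,\infty)$, and put
\begin{equation}\label{eq:chij}
\chi_j(y)=\zeta\bigl(j\tilde d(y)\bigr)\bigl(1-\zeta(|y|/j)\bigr).
\end{equation}
Since $d(y)\le|y|$, these cutoffs satisfy the derivative bound in
Lemma~\ref{lem:cutoff} uniformly in $j$. Each ball of $\cW$ belongs to
$\cW_{\chi_j}$ for only finitely many $j$. Thus, for fixed $x\in\Omega$,
Lemma~\ref{lem:cutoff} applies for all large $j$.

Let $\varepsilon=\beta-1/2$, which we take to be zero in case (a). Since
$|x-y|+d(x)\ge c_x(1+|y|)$, we have
\begin{equation}\label{eq:kx}
r_B^{-1}k_\beta(x,y_B)\le\frac{C_x\,r_B^{\varepsilon}}{1+|y_B|}.
\end{equation}
By \eqref{eq:cutoff},
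\[
|Z(x)|\le C_x\sum_{B\in\cW_{\chi_j}}\frac{r_B^{1/2+\varepsilon}}{1+|y_B|}.
\]
The right-hand side is bounded by a tail of the convergent series
$S_\varepsilon$, so it tends to zero as $j\to\infty$.
\end{proof}

\section{Variational constructions and uniformization}

We solve the equation on an exhaustion of $\Omega$ by minimizing a convex
functional. Lemma~\ref{lem:green} makes the estimates independent of the
exhaustion. The argument that a minimizer cannot vanish is the one used in
\cite{HJZ,XY}.

\begin{lem}\label{lem:exist}
Let $\Omega=\RR^3\setminus K$ be a domain satisfying \eqref{eq:A}. Let
$\kappa\in C^\infty(\Omega)$ lie between two positive constants. Then
\begin{equation}\label{eq:kappa}
\Delta^2u=\kappa u^{-7}\qquad\text{in }\Omega
\end{equation}
has a smooth solution $u\approx d^{1/2}$, and $u^{-4}|dx|^2$ is admissible. Any
positive solution that is $O(d^{1/2})$, or that defines an admissible metric,
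equals $u$. Moreover, no admissible conformal metric on $\Omega$ has bounded
nonnegative $Q$-curvature.
\end{lem}

\begin{proof}
\emph{Step 1: bounded subdomains.} Put $u_0=\tilde d^{1/2}$ and
$f=\kappa u_0^{-7}-\Delta^2u_0$. Then $|f|\le Cd^{-7/2}$. For a bounded open
set $D\Subset\Omega$ and $w\in H_0^2(D)$, define
\[
\mathcal J(w)=\int_D\Bigl(\frac12|\Delta w|^2+w\Delta^2u_0
+\frac\kappa6(u_0+w)^{-6}\Bigr)\,dx,
\]
where $(u_0+w)^{-6}$ is read as $+\infty$ wherever $u_0+w\le0$. This functional
is coercive and finite at $w=0$. It is weakly lower semicontinuous by the
compact embedding $H_0^2(D)\subset C(\overline D)$ and Fatou's lemma. Let $w$
be a minimizer.

The function $u_D=u_0+w$ is nonnegative, belongs to $C^{1/2}(\overline D)$, and
is positive on $\partial D$. If it vanished at $x_0\in D$, we would have
$u_D^{-6}\ge c|x-x_0|^{-3}$ near $x_0$, so $\mathcal J(w)=\infty$. Hence
$\min_{\overline D}u_D>0$. It follows that $u_D$ solves \eqref{eq:kappa} weakly
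in $D$, and it is smooth there by elliptic regularity.

\medskip
\emph{Step 2: uniform bounds.} The function $w$ satisfies
\[
\Delta^2w+aw=f,\qquad a=7\kappa\int_0^1(u_0+\xi w)^{-8}\,d\xi .
\]
Here $a$ is nonnegative and bounded on $D$. Lemma~\ref{lem:green} and
\eqref{eq:A} give
\[
|w(x)|\le\int_D|G(x,y)|\,|f(y)|\,dy
\le Cd(x)\int_\Omega\frac{d(y)^{-5/2}}{|x-y|}\,dy\le CA\,d(x)^{1/2}.
\]
Thus $u_D\le Cd^{1/2}$, with $C$ independent of $D$.

Suppose that $B_{d(y)/2}(y)\subset D$, and let $r=d(y)/8$. The function
$z\mapsto r^{-1/2}u_D(y+rz)$ solves an equation of the form \eqref{eq:kappa} in
$B_4$ and is uniformly bounded there. By Lemma~\ref{lem:lower},
$u_D(y)\ge cd(y)^{1/2}$.

\medskip
\emph{Step 3: passage to the limit.} Let $D$ run through an exhaustion of
$\Omega$. By Step~2 and interior estimates, a subsequence of $u_D$ converges in
$C^4_{\rm loc}$ to a smooth solution $u\approx d^{1/2}$ of \eqref{eq:kappa}.
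Interior $W^{4,p}$ estimates for the rescaled functions give
$|\nabla^ku|\le Cd^{1/2-k}$ for $k\le2$. By \eqref{eq:curv}, $g=u^{-4}|dx|^2$
has bounded scalar curvature. Since $g\ge cd^{-2}|dx|^2$, the functions
$\log d$ and $\log(1+|x|)$ are Lipschitz with respect to $g$. Hence $g$ is
complete.

\medskip
\emph{Step 4: uniqueness.} Let $v$ be another positive solution. If it defines
an admissible metric, then $v\le Cd^{1/2}$ by Lemma~\ref{lem:grad}. So we may
assume this bound. The difference $Z=v-u$ satisfies $\Delta^2Z+aZ=0$ with
$a=7\kappa\int_0^1(u+\xi Z)^{-8}\,d\xi>0$. By Lemma~\ref{lem:liouville}(a),
$Z=0$.

Finally, suppose that $v^{-4}|dx|^2$ is admissible, with bounded $Q$-curvature
$Q\ge0$. Again $v\le Cd^{1/2}$, and \eqref{eq:curv} reads
$\Delta^2v+(\frac12Qv^{-8})v=0$. Lemma~\ref{lem:liouville}(a) gives $v=0$,
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
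The set $K$ has Hausdorff dimension less than $1/2$, so $\Omega$ is connected.
Condition \eqref{eq:A} holds by Lemma~\ref{lem:A}(a). Parts (i) and (iii)
follow from Lemma~\ref{lem:exist} with $\kappa=-Q/2$. For (ii), the same lemma
excludes nonnegative constants, and a negative constant can be scaled to $-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor4}]
(i) Let $u$ be such a solution and $Z=u-u_K$. Then $\Delta^2Z+aZ=0$ with
$a\ge0$, $Z\to0$ at $K$, and $Z=o(|x|)$ at infinity. Use the cutoffs
\eqref{eq:chij}. Since $K$ is finite, the number of balls in $\cW_{\chi_j}$ is
bounded, and each of them has $d(y_B)\approx1/j$ or $|y_B|\approx j$. By
\eqref{eq:cutoff} and \eqref{eq:kx} with $\beta=1/2$,
\[
|Z(x)|\le C_x\max_{B\in\cW_{\chi_j}}\frac{\sup_{2B}|Z|}{1+|y_B|}
\longrightarrow0 .
\]

(ii) Apply Lemma~\ref{lem:cutoff} with $K=\{0\}$, $U=B_1\setminus\{0\}$,
$Z=u-u_*$ and $\chi(y)=\zeta(j|y|)(1-\zeta(4|y|))$. Again a bounded number of
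balls occur, and $r_B^{-1}k_{1/2}(x,y_B)\le8\min\{1,|x|/|y_B|\}$. For
$0<|x|<1/8$ and large $j$ we obtain
\[
|Z(x)|\le C\sup_{0<|y|\le3/j}|Z|+C|x|\sup_{1/6\le|y|\le5/7}|Z| .
\]
The first term tends to zero as $j\to\infty$.
\end{proof}

To pass to manifolds we use the Liouville theorem of Schoen and Yau \cite{SY},
completed by Lesourd, Unger and Yau \cite{LUY} and by Chodosh and Li
\cite[Corollary~4]{CL}:

\smallskip
\noindent\emph{A conformal map from a complete three-manifold of nonnegative
scalar curvature to $\Sph^3$ is injective.}
\smallskip

Let $(M,g)$ be complete and locally conformally flat, with $R_g\ge0$. The
developing map then identifies its universal cover with a domain
$\Omega\subset\Sph^3$. The deck group $\Gamma$ acts freely on $\Omega$ by
M\"obius transformations. There are three cases.
\begin{itemize}
\item $\Omega=\Sph^3$. Then $\Gamma$ is finite, hence conjugate into $O(4)$, and
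$[g]$ contains a complete metric of constant sectional curvature $1$.
\item $\Omega$ omits one point, say $\Omega=\RR^3$. A similarity without fixed
points is an isometry, so $[g]$ contains a complete flat metric.
\item $\Omega$ omits at least two points. We may then take
$\Omega=\RR^3\setminus K$ with $0\in K$.
\end{itemize}
Metrics of constant sectional curvature have constant $Q$-curvature. So in
Theorems~\ref{thm2} and~\ref{thm3} only the third case requires proof.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Lemma~\ref{lem:A}(b), applied to the lift of $g$, gives \eqref{eq:A}. By
Lemma~\ref{lem:exist}, $\Omega$ has a unique admissible conformal metric $g_K$
with $Q=-2$. For $\gamma\in\Gamma$, the metric $\gamma^*g_K$ has the same
properties, so it equals $g_K$. Hence $g_K$ descends to an admissible metric in
$[g]$. Any admissible metric in $[g]$ with constant $Q$-curvature lifts to
$\Omega$, where it is a multiple of $g_K$ by Lemma~\ref{lem:exist}.
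\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The assertions are conformally invariant. Using the first eigenfunction of the
conformal Laplacian, we may assume that $R_g>0$ if $Y(g)>0$, and $R_g\equiv0$
if $Y(g)=0$. We also assume that $[g]$ contains no metric of constant sectional
curvature $1$ or $0$. Write the lift of $g$ to $\Omega=\RR^3\setminus K$ as
$u^{-4}|dx|^2=\phi^4|dx|^2$. By Lemma~\ref{lem:grad}, $u\le Cd^{1/2}$.

Suppose that $P_g\varphi=\mu\varphi$ on $M$, with $\mu\le0$. Lift $\varphi$ to
$\Omega$ and put $Z=u\varphi$. By \eqref{eq:cov},
\begin{equation}\label{eq:eigen}
\Delta^2Z+|\mu|u^{-8}Z=0,\qquad|Z|\le Cd^{1/2}\qquad\text{in }\Omega .
\end{equation}

\medskip
\emph{Step 1: positivity when $Y(g)>0$.} Lemma~\ref{lem:A}(b) gives
\eqref{eq:A}, so $Z=0$ by Lemma~\ref{lem:liouville}(a). Thus all eigenvalues of
$P_g$ are positive.

\medskip
\emph{Step 2: nonnegativity when $Y(g)=0$.} If $\mu<0$, the potential in
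\eqref{eq:eigen} is at least $\alpha d^{-4}$ for some $\alpha>0$. By
Lemma~\ref{lem:liouville}(b), it suffices to prove that $S_\varepsilon<\infty$
for $0<\varepsilon<1/2$.

The function $\phi$ is harmonic, hence real analytic, on the connected set
$\Omega$. Since $g$ is not flat and the dimension is three, $\Ric_g$ does not
vanish identically. So it does not vanish on any open set. By compactness of
$M$, for each $\rho>0$ the supremum of $|\Ric|_g$ over every $g$-ball of radius
$\rho$ is at least some $c(\rho)>0$.

Let $B\in\cW$ and $\phi_B=\phi(y_B)$. Harnack's inequality gives
$\phi\approx\phi_B\ge cr_B^{-1/2}$ on $4B$. Hence $B$ contains a $g$-ball whose
radius is independent of $B$. Interior estimates for harmonic functions give,
on $B$,
\[
|\nabla\phi|\le C\phi_B/r_B,\qquad
|\nabla\phi|+r_B|\nabla^2\phi|\le Cr_B^{-3/2}\|\nabla\phi\|_{L^2(2B)} .
\]
By the conformal transformation law for the Ricci tensor,
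\[
c\le\sup_B|\Ric|_g
\le C\sup_B\bigl(\phi^{-5}|\nabla^2\phi|+\phi^{-6}|\nabla\phi|^2\bigr)
\le C\phi_B^{-5}r_B^{-5/2}\|\nabla\phi\|_{L^2(2B)} .
\]
Put $\vartheta=1-2\varepsilon\in(0,1)$. Since
$-\Delta\phi^\vartheta=\vartheta(1-\vartheta)\phi^{\vartheta-2}|\nabla\phi|^2$,
we obtain
\[
\int_{2B}(-\Delta\phi^\vartheta)\ge c\,\phi_B^{8+\vartheta}r_B^5
\ge c\,r_B^{1/2+\varepsilon}.
\]
On the other hand, (P1) applied to $\phi^\vartheta$ shows that
$\int_\Omega(-\Delta\phi^\vartheta)(1+|y|)^{-1}\,dy<\infty$. Summing over $B$
gives $S_\varepsilon<\infty$. This proves (i).

\medskip
\emph{Step 3: prescribing $Q$-curvature.} We follow the variational scheme of
\cite{XY}, now allowing $P_g$ to have a kernel. Let $\kappa>0$ be smooth, and
minimize
\[
\frac12\langle P_gv,v\rangle+\frac16\int_M\kappa v^{-6}\,dv_g
\]
over nonnegative $v\in H^2(M)$. A minimizing sequence $v_j$ has
$\langle P_gv_j,v_j\rangle\le C$.

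Suppose that $\|v_j\|_{L^2}\to\infty$ along a subsequence. By G\aa rding's
inequality, a subsequence of $v_j/\|v_j\|_{L^2}$ converges weakly in $H^2$, and
uniformly, to some $v\ge0$ with $\|v\|_{L^2}=1$ and
$\langle P_gv,v\rangle\le0$. Since $P_g\ge0$, we get $P_gv=0$. This is
impossible if $Y(g)>0$. If $R_g\equiv0$, then $P_g1=|\Ric|^2$, and so
\[
\int_Mv\,|\Ric|^2\,dv_g=\langle P_gv,1\rangle=0 .
\]
As $\Ric\ne0$ on a dense set, $v=0$, again a contradiction.

Thus $v_j$ is bounded in $H^2$, and a minimizer $v$ exists. As in Step~1 of
Lemma~\ref{lem:exist}, it is positive and smooth, and $P_gv=\kappa v^{-7}$. By
\eqref{eq:cov}, the metric $v^{-4}g$ has $Q=-2\kappa$.

If $\tilde v>0$ solves the same equation, then
\[
0\le\langle P_g(v-\tilde v),v-\tilde v\rangle
=\int_M\kappa\,(v^{-7}-\tilde v^{-7})(v-\tilde v)\,dv_g\le0,
\]
which forces $\tilde v=v$. Finally, if some $\tilde v^{-4}g$ had $Q\ge0$, then
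$P_g\tilde v\le0$ and
$0<\langle P_gv,\tilde v\rangle=\langle v,P_g\tilde v\rangle\le0$, which is
impossible. This proves (ii). The choice $\kappa=1$ gives a metric of constant
$Q$-curvature.
\end{proof}

\section{Sharpness examples}

The first lemma shows that the linear theory changes at dimension $1/2$. The
scalar-flat metric in part (b) is the one introduced by Nayatani \cite{Nay}.

\begin{lem}\label{lem:sharp}
{\rm(a)} If $K\subset\{x_3=0\}$ is compact and $\mathcal H^{1/2}(K)>0$, there is
a biharmonic function $Z\not\equiv0$ on $\RR^3\setminus K$ with
$|Z|\le Cd^{1/2}$.

{\rm(b)} There is a closed locally conformally flat three-manifold with
$Y(g)=0$, not conformal to a flat manifold, on which $\ker P_g\ne0$.
\end{lem}

\begin{proof}
For a finite positive measure $\nu\ne0$ supported on a compact set
$K\subset\{x_3=0\}$, put
\[
\phi(x)=\int\frac{d\nu(y)}{|x-y|},\qquad Z=x_3\phi .
\]
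Off $K$, the function $\Delta Z=2\partial_3\phi$ is harmonic, so $Z$ is
biharmonic.

(a) By Frostman's lemma we can choose $\nu$ with $\nu(B_r(x))\le r^{1/2}$ for
all $x$ and $r$. Then $\phi\le Cd^{-1/2}$. Since $|x_3|\le d$, the bound on $Z$
follows.

(b) There is a Schottky group $\Gamma$ of the plane $\{x_3=0\}$ whose limit set
$K$ is bounded and has dimension exactly $1/2$. Indeed, along the family of
symmetric pairs of pants, the dimension varies continuously between $0$ and $1$
\cite{McM}. The Patterson--Sullivan measure $\nu$ satisfies
$d\nu(\gamma y)=|\gamma'(y)|^{1/2}d\nu(y)$ \cite{Sul}. Extend $\Gamma$ to
$\Sph^3$, preserving each half-space. Then $M=(\Sph^3\setminus K)/\Gamma$ is a
connected sum of two copies of $\Sph^1\times\Sph^2$, which has no flat metric.
The identities
\[
|\gamma x-\gamma y|=|\gamma'(x)|^{1/2}|\gamma'(y)|^{1/2}|x-y|,\qquad
(\gamma x)_3=|\gamma'(x)|\,x_3
\]
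show that $\phi(\gamma x)=|\gamma'(x)|^{-1/2}\phi(x)$. They also show that
$g=\phi^4|dx|^2$ and $\varphi=x_3\phi^2$ are $\Gamma$-invariant, so both descend
smoothly to $M$. By \eqref{eq:curv} and \eqref{eq:cov}, $R_g=0$ and
$P_g\varphi=\phi^{-7}\Delta^2Z=0$.
\end{proof}

The second lemma shows that no bound on Hausdorff dimension guarantees
existence.

\begin{lem}\label{lem:lattice}
If $K=\mathbb Z^2\times\{0\}$, then $\RR^3\setminus K$ has no admissible
conformal metric of constant negative $Q$-curvature.
\end{lem}

\begin{proof}
Otherwise, by scaling and Lemma~\ref{lem:grad}, equation \eqref{eq:main} has a
solution with $u(x',z)\le Cz^{1/2}$ for $x'\in\RR^2$ and $z\ge1$. Hence
$\Delta^2u\ge cz^{-7/2}$ there. Choose $0\le\eta\in C_c^\infty(\RR^2)$ with
integral one, and set
\[
m_L(z)=L^{-2}\int_{\RR^2}\eta(x'/L)\,u(x',z)\,dx' .
\]
When we average the inequality in this way, the terms containing horizontal
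derivatives tend to zero in distributions as $L\to\infty$. A weak limit $m$ of
$m_L$ therefore satisfies $0\le m\le Cz^{1/2}$ and $m''''\ge cz^{-7/2}$ on
$(1,\infty)$.

Since $(z^{1/2})''''=-\frac{15}{16}z^{-7/2}$, the function $F=m+cz^{1/2}$
satisfies $F''''\ge0$ and $F\approx z^{1/2}$. The derivative $F'''$ is
nondecreasing, and the growth bound forces its limit to be zero; thus
$F'''\le0$. The same reasoning gives $F''\ge0$ and then $F'\le0$. This
contradicts $F\to\infty$.
\end{proof}

\end{document}
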